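\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the nonautonomous Takens Theorem]{A short proof of Takens Theorem for nonautonomous partially hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dragi\v cevi\'c, Tang and Zhang extended Takens Theorem to nonautonomous systems whose dichotomy spectrum is non-resonant. We prove their theorem by two applications of the contraction principle. The first gives the center manifold, the normal form and the Taylor polynomial of the conjugacy along the center manifold, all at once. The second removes the remainder. No invariant manifold theorem is used, and the required order of smoothness is explicit.

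\vskip 0.2cm
\noindent{\bf AMS (2020) subject classification:} 37C60, 37G05, 37D10
\end{abstract}

\maketitle

\section{Introduction}

\noindent By a theorem of Sternberg \cite{Ste}, a sufficiently smooth diffeomorphism can be $C^k$ linearized near a hyperbolic fixed point if its eigenvalues have no resonances up to a sufficiently high order. When there is a center direction, one can only hope to linearize the remaining directions. Takens \cite{Tak} showed that this is possible under a non-resonance condition on the moduli of the hyperbolic eigenvalues. His theorem was carried over to random systems by Li and Lu \cite{LL}. A recent version without non-resonance conditions, in which the conjugacy is continuous and is differentiable on the center manifold, is given in \cite{LXZZ}.

We consider a nonautonomous system
\begin{equation}\label{sys}
x_{n+1}=F_n(x_n):=A_nx_n+f_n(x_n),\qquad n\in\Z,
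\end{equation}
on $\R^d$. The matrices $A_n$ are invertible with $\sup_n\|A_n^{\pm1}\|<\infty$. The maps $f_n$ are $C^{N+1}$ on a ball $U$ centered at $0$, and
\begin{equation}\label{f}
f_n(0)=0,\quad Df_n(0)=0,\quad \sup_{n\in\Z,\,x\in U}\|D^if_n(x)\|<\infty\quad(2\le i\le N+1).
\end{equation}
Here the dichotomy spectrum $\Sigma$ of $(A_n)$ takes the place of the eigenvalues. It was used for finite order normal forms by Siegmund \cite{Sie-NF}, and for Sternberg Theorem by Cuong, Doan and Siegmund \cite{CDS}. In the partially hyperbolic case, $\Sigma=[\nu_-,\nu_+]\cup\bigcup_{j=1}^r[a_j,b_j]$, where
\begin{equation}\label{order}
0<a_1\le b_1<\dots\le b_\ell<\nu_-\le1\le\nu_+<a_{\ell+1}\le\dots<a_r\le b_r
\end{equation}
and $1\le\ell\le r-1$. For $t\in\mathbb N_0^r$ put $|t|:=t_1+\dots+t_r$, $a^t:=a_1^{t_1}\cdots a_r^{t_r}$ and $b^t:=b_1^{t_1}\cdots b_r^{t_r}$. The following is the main result of Dragi\v cevi\'c, Tang and Zhang \cite{DTZ}.

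\medskip
\noindent{\bf Main Theorem.} {\it For every $k\in\mathbb N$ there is $N\in\mathbb N$, depending on $k$ and $\Sigma$, with the following property. If
\begin{equation}\label{NR}
\begin{aligned}
&[a^t\nu_-^N,\,b^t\nu_+^N]\cap[\nu_-,\nu_+]=\emptyset &&\text{for }1\le|t|\le N,\\
&[a^t\nu_-^N,\,b^t\nu_+^N]\cap[a_j,b_j]=\emptyset &&\text{for }2\le|t|\le N,\ 1\le j\le r,
\end{aligned}
\end{equation}
then every system \eqref{sys} satisfying \eqref{f} is locally $C^k$ conjugated to a Takens normal form
\begin{equation}\label{TNF}
G_n(x_s,x_c,x_u)=\big(A_n^s(x_c)x_s,\ A_n^cx_c+f_n^c(x_c),\ A_n^u(x_c)x_u\big),
\end{equation}
in which $f_n^c$ is $C^N$ and the matrices $A_n^s(x_c)$, $A_n^u(x_c)$ are $C^{N-1}$ in $x_c$.}
\medskip

The only earlier proof that we know is the one in \cite{DTZ}. It lifts the system to a sequence space and applies the center manifold theorem there. It then removes Taylor terms one degree at a time. Each degree needs a further center manifold, and for this the dichotomy spectrum of a block triangular cocycle has to be located. Finally, the flat remainder is removed by a Belitskii--Samavol theorem on Hilbert spaces, whose proof uses center-stable and center-unstable manifolds, an invariant foliation and the homotopy method.

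The aim of this paper is to give a direct proof. We leave $F_n$ in its original coordinates and solve $F_n\circ H_n=H_{n+1}\circ G_n$ for $H_n$ and $G_n$ in two steps.
\begin{itemize}
\item We first solve the equation modulo terms of high order in $(x_s,x_u)$. All degrees are treated by one contraction, in which a coefficient of degree $p$ carries $N+1-p$ derivatives in $x_c$. After a rescaling, every coupling between different coefficients is small, so no triangular cocycle has to be studied.
\item We then split the remainder into a part that is flat on $\{x_s=0\}$ and a part that is flat on $\{x_u=0\}$, and run a second contraction. The unknown is composed on the right only with the normal form, which already preserves these two subspaces. So nothing has to be straightened.
\end{itemize}
Apart from calculus, we quote only the spectral decomposition of the linear part. We obtain the theorem with the regularity and the uniform bounds of \cite[Theorem 4.2]{DTZ}, for every $N$ above the explicit bound \eqref{MN}.

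The individual devices are known. Solving simultaneously for an embedding and for the reduced dynamics is the parameterization method \cite{CFL}. The part of degree zero of our first contraction is a nonautonomous form of the operator used for center manifolds by van den Berg, Hetebrij and Rink \cite{BHR}. The higher coefficients are viewed as invariant graphs over the center direction in \cite{DTZ}, and the sorting of polynomials by type is standard \cite{Sie-NF,KS}. Contracting in $C^0$ on a bounded set of smooth maps is the method of Lanford \cite{Lan}. Splitting a flat remainder into two parts, one removed forward and one backward in time, is the classical approach to theorems of Sternberg type; see \cite{Ste,BK,IL,Pos}. Our contribution is the arrangement of these devices into the two contractions above.

Section 2 normalizes the system. Section 3 contains the first contraction. Section 4 contains the second one and the proof of the theorem.

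\section{Preliminaries}

\noindent We write $|\cdot|$ for the Euclidean norm. Let $\mathcal A(m,n)$ be the linear cocycle determined by $\mathcal A(n,n)=\Id$ and $\mathcal A(m+1,n)=A_m\mathcal A(m,n)$. Recall that $\Sigma$ is the set of $\gamma>0$ for which $(\gamma^{-1}A_n)_{n\in\Z}$ has no exponential dichotomy. Put $[a_0,b_0]:=[\nu_-,\nu_+]$.

As in \cite{DTZ}, we use the spectral theorem \cite{AS} and block diagonalization \cite{Sie-BD} in the following form. After linear changes of variables that are bounded uniformly in $n$ together with their inverses, all $A_n$ preserve an orthogonal splitting $\R^d=X_0\oplus\dots\oplus X_r$, and for each $\varsigma>0$ small enough there is $C_\varsigma$ such that, for $x\in X_j$ and $n\in\Z$,
\begin{equation}\label{growth}
|\mathcal A(n+p,n)x|\le
\begin{cases}
C_\varsigma(b_j+\varsigma)^p|x|,&p\ge0,\\
C_\varsigma(a_j-\varsigma)^p|x|,&p\le0.
\end{cases}
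\end{equation}
The coordinates in \eqref{TNF} refer to this splitting:
\[
X_c:=X_0,\qquad X_s:=X_1\oplus\dots\oplus X_\ell,\qquad X_u:=X_{\ell+1}\oplus\dots\oplus X_r.
\]
We write $x=(x_c,v)$ with $v=x_s+x_u\in X_{su}:=X_s\oplus X_u$, and we denote the restrictions of $A_n$ by $A_n^c$, $A_n^s$, $A_n^u$, $A_n^{su}$.

Let $\Lambda:=\max_{0\le j\le r}\max\{b_j,a_j^{-1}\}$ and $\theta:=\max\{b_\ell,a_{\ell+1}^{-1}\}<1$. Given $k$, we fix integers
\begin{equation}\label{MN}
M:=k+2+\Big\lfloor\frac{(k+2)\log\Lambda}{\log\theta^{-1}}\Big\rfloor,\qquad N\ge2M.
\end{equation}
Thus $M\ge k+2$ and
\begin{equation}\label{flat}
\Lambda^{k+2}\theta^{M-k-1}<1.
\end{equation}
From now on we assume \eqref{NR}. It contains the spectral gap that a center manifold requires.

\begin{lm}\label{lm-gap}
We have
\begin{equation}\label{gap}
b_\ell<\nu_-^{N+1},\qquad \nu_+^{N+1}<a_{\ell+1}.
\end{equation}
\end{lm}

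\begin{proof}
By the first line of \eqref{NR}, none of the numbers $a_{\ell+1}b_\ell^{\,p}$, $0\le p\le N-1$, lies in the interval $I:=[\nu_-\nu_+^{-N},\nu_+\nu_-^{-N}]$, which contains $1$. The first of them exceeds $1$, and the last is at most $\Lambda\theta^{N-1}<1$. So two consecutive ones lie on opposite sides of $I$. This gives $b_\ell^{-1}>(\nu_+/\nu_-)^{N+1}$. The numbers $b_\ell a_{\ell+1}^{\,p}$ give $a_{\ell+1}>(\nu_+/\nu_-)^{N+1}$ in the same way.
\end{proof}

Conditions \eqref{order}, \eqref{NR}, \eqref{flat} and \eqref{gap} survive a small enlargement of the intervals $[a_j,b_j]$, $0\le j\le r$, with $M$ and $N$ kept fixed. We use this freedom once.

\begin{lm}\label{lm-norm}
After such an enlargement, and for any prescribed $\eps>0$, we may assume that $f_n$ is defined on $\R^d$ and that, for all $n$,
\begin{gather}
a_j|x|\le|A_nx|\le b_j|x|\qquad(x\in X_j,\ 0\le j\le r),\label{one}\\
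\|D^if_n(x)\|\le\eps\qquad(x\in\R^d,\ 0\le i\le N+1).\label{small}
\end{gather}
\end{lm}

\begin{proof}
We use Lyapunov norms. Fix $j$ and put $\alpha:=a_j-2\varsigma$, $\beta:=b_j+2\varsigma$. Let $\omega_p:=\beta^{-p}$ for $p\ge0$ and $\omega_p:=\alpha^{-p}$ for $p\le0$. On $X_j$ define
\[
|x|_n^2:=\sum_{p\in\Z}\omega_p^2\,|\mathcal A(n+p,n)x|^2 .
\]
By \eqref{growth}, $|x|_n=|S_nx|$ for some $S_n\in GL(X_j)$ with $\sup_n\|S_n^{\pm1}\|<\infty$. Since $\omega_{p-1}/\omega_p\in\{\alpha,\beta\}$, we have $\alpha|x|_n\le|A_nx|_{n+1}\le\beta|x|_n$. Changing variables by $S_n$ in each block gives \eqref{one} for the enlarged intervals.

Next replace $f_n(x)$ by $\eta^{-1}f_n(\eta x)$, multiplied by a fixed bump function equal to $1$ near $0$. By \eqref{f}, this gives \eqref{small} for small $\eta>0$. Near $0$, both modifications are conjugations by block diagonal linear maps with uniformly bounded norms and inverses. They can therefore be undone without affecting the form \eqref{TNF} or its regularity.
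\end{proof}

By \eqref{one}, $\|A_n^{\pm1}\|\le\Lambda$, $\|A_n^s\|\le\theta$ and $\|(A_n^u)^{-1}\|\le\theta$. Below, $C$ denotes constants that do not depend on $n$, on $\eps$, or on the unknown maps, and $\eps$ is taken sufficiently small. We need two facts from calculus.

\begin{lm}\label{lm-chain}
Let $L$ be a linear automorphism of a Euclidean space with $\|L^{\pm1}\|\le\Lambda$. Let $T$ be a $C^m$ map, $1\le m\le N+1$, with $\|D^i(T-L)\|\le C\eps$ for $0\le i\le m$. Then $T$ is a diffeomorphism, and $T^{-1}-L^{-1}$ satisfies bounds of the same form. For a second such map $T'$ we have $\sup|T^{-1}-T'^{-1}|\le C\sup|T-T'|$. Moreover, if $\phi$ is a $C^i$ map into a normed space and $i\le m$, then
\begin{equation}\label{chain}
\|D^i(\phi\circ T)(x)\|\le\|L\|^i\,\|D^i\phi(T(x))\|+C\eps\sum_{p=1}^i\|D^p\phi(T(x))\|,
\end{equation}
and the sum can be omitted if $T=L$ near $x$.
\end{lm}

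\begin{proof}
By the Lipschitz inverse function theorem, $T$ is a diffeomorphism and $T^{-1}$ is $C$-Lipschitz. This gives the bound on $T^{-1}-T'^{-1}$. The bounds on $T^{-1}-L^{-1}$ follow by differentiating $T^{-1}-L^{-1}=-L^{-1}(T-L)\circ T^{-1}$. In the chain rule for $D^i(\phi\circ T)$, every term other than $D^i\phi\,(DT,\dots,DT)$ contains a derivative of $T$ of order at least two. This gives \eqref{chain}.
\end{proof}

\begin{lm}\label{lm-lim}
Suppose that a sequence of $C^{m+1}$ maps between finite dimensional spaces converges pointwise, and that its derivatives up to order $m+1$ are locally uniformly bounded. Then the limit is $C^m$, and the derivatives up to order $m$ converge locally uniformly.
\end{lm}

\begin{proof}
Apply the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Center manifolds and jets along them}

\noindent In this section we solve the conjugacy equation modulo terms of order $M$ in $v$.

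For $|t|<M$ and $0\le j\le r$, let $\mathcal P_{t,j}$ be the space of polynomial maps $\psi:X_{su}\to X_j$ that are homogeneous of degree $t_1,\dots,t_r$ in the components $v_1\in X_1,\dots,v_r\in X_r$ of $v$. Put $\|\psi\|:=\sup\{|\psi(v)|:|v_1|,\dots,|v_r|\le1\}$. By \eqref{one},
\begin{equation}\label{type}
\|A_n^{-1}\psi\circ A_n^{su}\|\le\frac{b^t}{a_j}\|\psi\|,\qquad
\|A_n\psi\circ(A_n^{su})^{-1}\|\le\frac{b_j}{a^t}\|\psi\|,
\end{equation}
and both maps on the left belong to $\mathcal P_{t,j}$.

Call the type $(t,j)$ \emph{normal} if it occurs in \eqref{TNF}. This means that $(t,j)=(0,0)$, or that $|t|=1$ and $\mathcal P_{t,j}$ consists of linear maps from a stable block to a stable block, or from an unstable block to an unstable block. Put $N_t:=N+1-|t|$. Every type that is not normal satisfies exactly one of
\[
(+)\quad b^t\nu_+^{N_t}<a_j,\qquad\qquad(-)\quad a^t\nu_-^{N_t}>b_j.
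\]
Indeed, for $t=0$ and for linear maps between a stable and an unstable block, this follows from \eqref{gap}. In all other cases it follows from \eqref{NR}, because $N_t\le N$. Since $\nu_-\le1\le\nu_+$, there is $\vartheta<1$ such that, for $0\le i\le N_t$,
\begin{equation}\label{vartheta}
\frac{b^t}{a_j}\,\nu_+^i\le\vartheta\ \text{ in case }(+),\qquad
\frac{b_j}{a^t}\,\nu_-^{-i}\le\vartheta\ \text{ in case }(-).
\end{equation}

By a \emph{jet} we mean a map $\kappa:\R^d\to\R^d$ that is a polynomial of degree less than $M$ in $v$, with coefficients depending on $x_c$. It has components $\kappa_{t,j}:X_c\to\mathcal P_{t,j}$. Collecting the components of normal type, of type $(+)$ and of type $(-)$, we write $\kappa=\kappa^0+\kappa^++\kappa^-$. For a sequence $\kappa=(\kappa_n)_{n\in\Z}$ of jets, put
\[
\|\kappa\|_0:=\sup_{n,t,j,x_c}\|(\kappa_n)_{t,j}(x_c)\|,\qquad
\|\kappa\|_*:=\sup_{n,t,j,x_c}\ \max_{0\le i\le N_t}\|D^i(\kappa_n)_{t,j}(x_c)\|,
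\]
where the second norm is used for components of class $C^{N_t}$. Finally, $J\phi$ denotes the Taylor polynomial of degree $M-1$ of a map $\phi$ with respect to $v$ at $v=0$.

\begin{prop}\label{prop-jet}
There are jets $\kappa_n$, $n\in\Z$, such that the maps
\begin{equation}\label{KgG}
K_n:=\Id+\kappa_n,\qquad g_n:=J(f_n\circ K_n),\qquad G_n:=A_n+g_n^0
\end{equation}
satisfy
\begin{equation}\label{jet-eq}
K_{n+1}\circ G_n=A_nK_n+g_n.
\end{equation}
The $(t,j)$-components of $\kappa_n$ and $g_n$ are $C^{N-|t|}$, and their derivatives of orders $0,\dots,N-|t|$ are bounded by $1$ and by $C\eps$, respectively. Moreover, $\kappa_n$ and $g_n$ vanish at $0$ together with their first derivatives.
\end{prop}

The right side of \eqref{jet-eq} is $J(F_n\circ K_n)$. In particular, the sets $K_n(X_c)$ are $C^N$ center manifolds of $(F_n)$.

\begin{proof}
Let $\mathcal K$ be the set of sequences $\kappa$ of jets with $\|\kappa\|_*\le1$, $\kappa_n^0=0$, $\kappa_n(0)=0$ and $D\kappa_n(0)=0$. For $\kappa\in\mathcal K$, define $K_n$, $g_n$, $G_n$ by \eqref{KgG}, and write
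\[
G_n(x_c,v)=(w_n(x_c),B_n(x_c)v),\qquad T_n(x_c,v):=(w_n(x_c),A_n^{su}v).
\]
Then \eqref{jet-eq} is equivalent to
\begin{equation}\label{hom}
\kappa_{n+1}\circ T_n=A_n\kappa_n+e_n,\qquad
e_n:=g_n-g_n^0+\kappa_{n+1}\circ T_n-\kappa_{n+1}\circ G_n.
\end{equation}
Since $\kappa_{n+1}^0=0$ and $B_n(x_c)$ preserves $X_s$ and $X_u$, we have $e_n^0=0$. Multiplication by $A_n$ and composition with $T_n$ preserve each type. So \eqref{hom} says that $\kappa$ is fixed by the operator $\kappa\mapsto\tilde\kappa=\tilde\kappa^++\tilde\kappa^-$, where
\begin{equation}\label{op1}
\tilde\kappa_n^+:=A_n^{-1}(\kappa_{n+1}^+\circ T_n-e_n^+),\qquad
\tilde\kappa_{n+1}^-:=(A_n\kappa_n^-+e_n^-)\circ T_n^{-1}.
\end{equation}
The invertibility of $T_n$ is checked in Step 1.

\smallskip
\emph{Step 1: $g$ and $e$ are small.} Let $\kappa,\kappa'\in\mathcal K$ and $\delta:=\|\kappa-\kappa'\|_0$, and mark by a prime the objects built from $\kappa'$. We claim that
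\begin{equation}\label{ge}
\|g\|_*+\|e\|_*\le C\eps,\qquad \|g-g'\|_0+\|e-e'\|_0\le C\eps\delta.
\end{equation}
By the chain rule, a coefficient of degree $p$ of $g_n$ is a finite sum of products. Each product has exactly one factor that is an entry of $D^if_n(K_n(x_c,0))$ with $i\le p$. The other factors are coefficients of $K_n$ of degrees between $1$ and $p$. By \eqref{small}, the first factor is bounded by $C\eps$ in $C^{N+1-p}$, and it changes by at most $C\eps\delta$ when $\kappa$ is replaced by $\kappa'$. The other factors are bounded by $C$ in $C^{N+1-p}$ and change by at most $C\delta$. This proves \eqref{ge} for $g$.

In particular, $w_n-A_n^c$ is $O(\eps)$ in $C^{N+1}$ and $B_n-A_n^{su}$ is $O(\eps)$ in $C^N$. By Lemma \ref{lm-chain}, $w_n$ and $T_n$ are invertible. Furthermore, $w_n$, $w_n^{-1}$ and $B_n$ change by at most $C\eps\delta$.

The jet $\kappa_{n+1}\circ T_n-\kappa_{n+1}\circ G_n$ has no term of degree $0$. Its coefficients of degree $p\ge1$ are also finite sums of products. One factor is a coefficient of degree $p$ of $\kappa_{n+1}$, evaluated at $w_n(x_c)$. This factor is bounded by $C$ in $C^{N+1-p}$ and changes by at most $C\delta$. The other factors are entries of $A_n^{su}$ or of $B_n(x_c)-A_n^{su}$, and at least one is of the latter kind. Since $N+1-p\le N$, this proves \eqref{ge} for $e$.

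\smallskip
\emph{Step 2: $\mathcal K$ is invariant.} For a type $(+)$, formula \eqref{op1} reads
\[
(\tilde\kappa_n)_{t,j}(x_c)=A_n^{-1}\big[(\kappa_{n+1})_{t,j}(w_n(x_c))\big]\circ A_n^{su}-A_n^{-1}(e_n)_{t,j}(x_c).
\]
By \eqref{chain}, \eqref{type} and \eqref{ge}, its derivative of order $i\le N_t$ is bounded by $a_j^{-1}b^t\nu_+^i+C\eps$. For a type $(-)$, with $w_n^{-1}$ in place of $w_n$, the bound is $b_ja^{-t}\nu_-^{-i}+C\eps$. Hence $\|\tilde\kappa\|_*\le\vartheta+C\eps\le1$ by \eqref{vartheta}.

The map $f_n\circ K_n$ vanishes at $0$ together with its first derivative. The same is then true of $g_n$, of $e_n$ and of $\tilde\kappa_n$. Thus $\tilde\kappa\in\mathcal K$.

\smallskip
\emph{Step 3: contraction.} The components of $\kappa'$ and $e'$ are $C$-Lipschitz in $x_c$. So replacing $w_n^{\pm1}$ by $(w_n')^{\pm1}$ in their arguments costs at most $C\eps\delta$. Together with \eqref{type}, \eqref{vartheta} for $i=0$, and \eqref{ge}, this gives
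\[
\|\tilde\kappa-\tilde\kappa'\|_0\le(\vartheta+C\eps)\|\kappa-\kappa'\|_0 .
\]
Therefore the iterates of $0\in\mathcal K$ converge in $\|\cdot\|_0$ to a sequence of jets $\kappa$. The corresponding $g_n$, $w_n$, $B_n$, $e_n$ converge to the objects built from the limit, and \eqref{hom} holds for the limit. Lemma \ref{lm-lim}, applied to each component of $\kappa_n$ and $g_n$, gives the remaining assertions.
\end{proof}

\section{Nonautonomous version of Takens theorem}

\subsection{Removal of the remainder}
Let $K_n$, $g_n$, $G_n$ be given by Proposition \ref{prop-jet}. We correct $K_n$ by a term of order $M$ in $v$.

\begin{prop}\label{prop-flat}
There are $C^k$ maps $h_n:\R^d\to\R^d$ with $\|D^ih_n(x)\|\le2|v|^{M-i}$ for $0\le i\le k$, such that $H_n:=K_n+h_n$ satisfies
\begin{equation}\label{conj}
F_n\circ H_n(x)=H_{n+1}\circ G_n(x)\qquad\text{for }|v|\le1,\ n\in\Z.
\end{equation}
\end{prop}

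\begin{proof}
Fix a smooth function $\rho=\rho(v)\in[0,1]$ that equals $1$ for $|v|\le1$ and is supported in $|v|<2$. Put $\hat G_n:=A_n+\rho\,g_n^0$. Lemma \ref{lm-chain} applies to $\hat G_n$ with $L=A_n$ and $m=k+1$, and $\hat G_n^{\pm1}=A_n^{\pm1}$ where $|v|>2\Lambda$. The map $\hat G_n$ multiplies $x_s$ and $x_u$ by matrices that are $C\eps$-close to $A_n^s$ and $A_n^u$. Hence
\begin{equation}\label{contr}
|(\hat G_n(x))_s|\le(\theta+C\eps)|x_s|,\qquad |(\hat G_n^{-1}(x))_u|\le(\theta+C\eps)|x_u|.
\end{equation}
It suffices to solve
\begin{equation}\label{h-eq}
h_{n+1}\circ\hat G_n=A_nh_n+E_n,\qquad E_n:=\rho\cdot\big(f_n\circ(K_n+h_n)-g_n\big),
\end{equation}
because the sum of \eqref{jet-eq} and \eqref{h-eq} is \eqref{conj} where $|v|\le1$.

We look for $h_n=h_n^s+h_n^u$, where both summands take values in $\R^d$. Let $\mathcal H$ be the set of sequences $h=(h_n^s,h_n^u)_{n\in\Z}$ of pairs of $C^{k+1}$ maps such that
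\begin{equation}\label{ball}
\|D^ih_n^*(x)\|\le|x_*|^{M-i}\qquad(x\in\R^d,\ 0\le i\le k+1,\ *=s,u).
\end{equation}
Let $\|h\|$ be the supremum of $|h_n^*(x)|/|x_*|^M$ over all $n$, $*=s,u$ and $x$ with $x_*\ne0$.

\smallskip
\emph{Step 1: $E$ is small and flat.} For $h,h'\in\mathcal H$ and $0\le i\le k+1$, we claim that
\begin{equation}\label{E}
\|D^iE_n(x)\|\le C\eps|v|^{M-i},\qquad |E_n(x)-E_n'(x)|\le2\eps|v|^M\|h-h'\|.
\end{equation}
The second bound holds because $f_n$ is $\eps$-Lipschitz. For the first we may assume $|v|\le2$. Write
\[
E_n=\rho R_n+\rho\int_0^1Df_n(K_n+\tau h_n)\,h_n\,d\tau,\qquad R_n:=f_n\circ K_n-J(f_n\circ K_n).
\]
Since $N-M+1\ge M$, Proposition \ref{prop-jet} and \eqref{small} show that $R_n$ is $C^M$, with derivatives up to order $M$ bounded by $C\eps$ for $|v|\le2$. By the definition of $J$, all its derivatives of order less than $M$ vanish on $v=0$. Taylor's formula gives $\|D^iR_n\|\le C\eps|v|^{M-i}$. The integral satisfies the same bound by \eqref{small}, \eqref{ball} and the Leibniz rule. This proves \eqref{E}.

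\smallskip
\emph{Step 2: splitting of $E$.} Choose a smooth function $\chi_0$ that equals $0$ on $[0,\frac14]$ and $1$ on $[\frac34,1]$. Put
\[
\chi(v):=\chi_0(|x_s|^2/|v|^2),\qquad E_n^s:=\chi E_n,\qquad E_n^u:=(1-\chi)E_n,
\]
with $E_n^*:=0$ on $v=0$. By homogeneity, $\|D^i\chi\|\le C|v|^{-i}$. Also, $E_n^*$ vanishes where $|x_*|<|v|/2$. Since $M\ge k+2$, it follows from \eqref{E} that $E_n^*$ is $C^{k+1}$ and that, for $0\le i\le k+1$,
\begin{equation}\label{Estar}
\|D^iE_n^*(x)\|\le C\eps|x_*|^{M-i},\qquad |E_n^*(x)-E_n'^{\,*}(x)|\le C\eps|x_*|^M\|h-h'\|.
\end{equation}

\smallskip
\emph{Step 3: contraction.} In analogy with \eqref{op1}, define $h\mapsto\tilde h$ by
\begin{equation}\label{op2}
\tilde h_n^s:=A_n^{-1}(h_{n+1}^s\circ\hat G_n-E_n^s),\qquad
\tilde h_{n+1}^u:=(A_nh_n^u+E_n^u)\circ\hat G_n^{-1}.
\end{equation}
We estimate derivatives by \eqref{chain}. The sum in \eqref{chain} is present only for $|v|\le2\Lambda$, and there $|x_*|^{M-p}\le C|x_*|^{M-i}$ for $p\le i$. So \eqref{contr}, \eqref{ball} and \eqref{Estar} give
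\[
\|D^i\tilde h_n^*(x)\|\le(\Lambda^{i+1}\theta^{M-i}+C\eps)\,|x_*|^{M-i}\qquad(0\le i\le k+1).
\]
By \eqref{flat}, $\tilde h\in\mathcal H$. Since $\hat G_n$ does not depend on $h$, \eqref{contr} and \eqref{Estar} also give
\[
\|\tilde h-\tilde h'\|\le(\Lambda\theta^M+C\eps)\|h-h'\|,
\]
and the factor is less than $1$. The iterates of $0\in\mathcal H$ therefore converge. By Lemma \ref{lm-lim}, the limit is $C^k$ and satisfies \eqref{ball} for $i\le k$. It is fixed by \eqref{op2}, so $h_{n+1}^*\circ\hat G_n=A_nh_n^*+E_n^*$ for $*=s,u$. Adding these two equations gives \eqref{h-eq}.
\end{proof}

\subsection{Nonautonomous Takens Theorem}
We now state and prove the Main Theorem in its precise form.

\begin{thm}\label{thm}
Let $k\in\mathbb N$, let $N$ satisfy \eqref{MN}, and assume \eqref{f}, \eqref{order} and \eqref{NR}. Then there are maps $G_n$ of the form \eqref{TNF} and local $C^k$ diffeomorphisms $\Psi_n$, $n\in\Z$, such that
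\[
\Psi_{n+1}\circ F_n=G_n\circ\Psi_n
\]
on a neighborhood of $0$ independent of $n$. Moreover:
\begin{itemize}
\item $f_n^c$ is $C^N$, with $f_n^c(0)=0$ and $Df_n^c(0)=0$;
\item $A_n^s(\cdot)$ and $A_n^u(\cdot)$ are $C^{N-1}$, with $A_n^s(0)=A_n^s$ and $A_n^u(0)=A_n^u$;
\item $\Psi_n(0)=0$, $D\Psi_n(0)=\Id$, and the derivatives of $\Psi_n^{\pm1}$ up to order $k$ are bounded, uniformly in $n$, on a neighborhood of $0$ independent of $n$.
\end{itemize}
\end{thm}

\begin{proof}
Normalize the system by Lemma \ref{lm-norm}, with $\eps$ so small that Propositions \ref{prop-jet} and \ref{prop-flat} hold. The map $G_n=A_n+g_n^0$ has the form \eqref{TNF}, by the definition of the normal types. The first two assertions are the cases $|t|=0$ and $|t|=1$ of Proposition \ref{prop-jet}.

The maps $H_n=K_n+h_n$ fix $0$. On the unit ball, their derivatives up to order $k$ are bounded by $C$, and $\|DH_n(x)-\Id\|\le C|x|$. By the inverse function theorem, the inverses $\Psi_n:=H_n^{-1}$ exist on a ball independent of $n$ and have uniformly bounded derivatives up to order $k$. Since $G_n(0)=0$ and the $G_n$ are uniformly Lipschitz near $0$, \eqref{conj} gives $\Psi_{n+1}\circ F_n=G_n\circ\Psi_n$ on a smaller ball independent of $n$.
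\end{proof}

\begin{rmk}
The proof also covers the hyperbolic case $X_c=\{0\}$. There one puts $\nu_\pm=1$ and omits the first line of \eqref{NR}. Then \eqref{gap} is trivial, the types with $j=0$ do not occur, and $G_n=A_n$.
\end{rmk}

\begin{rmk}
The assumption $1\le\ell\le r-1$, which is part of the Main Theorem of \cite{DTZ}, was needed only in Lemma \ref{lm-gap}. If $\ell\in\{0,r\}$, delete the missing term from the definition of $\theta$ and from \eqref{gap}. Theorem \ref{thm} then holds whenever the remaining inequality in \eqref{gap} does, which is automatic if $\nu_-=\nu_+=1$.

Some such gap has to be assumed in this case. Take $F_n(x_s,x_c)=(x_s/4+x_c^2,\lambda_nx_c)$, with $\lambda_n=1/2$ for $n<0$ and $\lambda_n=1$ for $n\ge0$. Then $\Sigma=\{1/4\}\cup[1/2,1]$, and \eqref{NR} holds for every $N$. The conclusion of Theorem \ref{thm} with $k=2$ would give invariant curves $x_s=c_nx_c^2+o(x_c^2)$ with $(c_n)$ bounded. But invariance forces $c_{n+1}=c_n+4$ for all $n<0$.
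\end{rmk}

\begin{thebibliography}{99}

\bibitem{AS} B. Aulbach and S. Siegmund, A spectral theory for nonautonomous difference equations, in {\it New Trends in Difference Equations (Temuco, 2000)}, Taylor \& Francis, 2002.

\bibitem{BHR} J. B. van den Berg, W. Hetebrij and B. Rink, The parameterization method for center manifolds, arXiv:1905.00264.

\bibitem{BK} I. U. Bronstein and A. Ya. Kopanskii, {\it Smooth Invariant Manifolds and Normal Forms}, World Scientific, 1994.

\bibitem{CFL} X. Cabr\'e, E. Fontich and R. de la Llave, The parameterization method for invariant manifolds I: manifolds associated to non-resonant subspaces, {\it Indiana Univ. Math. J.} {\bf 52} (2003), 283--328.

\bibitem{CDS} L. V. Cuong, T. S. Doan and S. Siegmund, A Sternberg theorem for nonautonomous differential equations, {\it J. Dynam. Differential Equations} {\bf 31} (2019), 1279--1299.

\bibitem{DTZ} D. Dragi\v cevi\'c, X. Tang and W. Zhang, Takens Theorem for nonautonomous partially hyperbolic dynamical systems, arXiv:2310.10535.

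\bibitem{IL} Yu. Ilyashenko and W. Li, {\it Nonlocal Bifurcations}, Math. Surveys Monogr. {\bf 66}, Amer. Math. Soc., 1998.

\bibitem{KS} B. Kalinin and V. Sadovskaya, Normal forms for non-uniform contractions, arXiv:1604.03963.

\bibitem{Lan} O. E. Lanford III, Bifurcation of periodic solutions into invariant tori: the work of Ruelle and Takens, in {\it Nonlinear Problems in the Physical Sciences and Biology}, Lecture Notes in Math. {\bf 322}, Springer, 1973, 159--192.

\bibitem{LL} W. Li and K. Lu, Takens theorem for random dynamical systems, {\it Discrete Contin. Dyn. Syst. Ser. B} {\bf 21} (2016), 3191--3207.

\bibitem{LXZZ} W. Lu, Y. Xia, W. Zhang and W. Zhang, Differentiable normal linearization of partially hyperbolic dynamical systems, arXiv:2603.07063.

\bibitem{Pos} J. P\"oschel, On the Siegel--Sternberg linearization theorem, arXiv:1702.03691.

\bibitem{Sie-BD} S. Siegmund, Block diagonalization of linear difference equations, {\it J. Difference Equ. Appl.} {\bf 8} (2002), 177--189.

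\bibitem{Sie-NF} S. Siegmund, Normal forms for nonautonomous differential equations, {\it J. Differential Equations} {\bf 178} (2002), 541--573.

\bibitem{Ste} S. Sternberg, On the structure of local homeomorphisms of Euclidean $n$-space, II, {\it Amer. J. Math.} {\bf 80} (1958), 623--631.

\bibitem{Tak} F. Takens, Partially hyperbolic fixed points, {\it Topology} {\bf 10} (1971), 133--147.

\end{thebibliography}
\end{document}
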